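\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mcF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\od}{{\overline d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\wtt}{\widetilde t}
\newcommand{\cor}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator*{\res}{res}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A quantum Witten--Kontsevich theorem]{The Gromov--Witten invariants of $\CP^1$ and a quantum Witten--Kontsevich theorem}
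\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blot and Buryak identified each quantum intersection number containing $\tau_0$ with one coefficient of a polynomial formed by stationary Gromov--Witten invariants of $(\CP^1,0,\infty)$ with a Hodge class and a single point over $0$. We show that their formula is the value at the origin of an identity between power series in all the times. The identity uses a deformed product of power series, which comes from the Heisenberg vertex algebra generated by the times themselves. It extends to all ramification profiles and to all cohomological field theories. It can also be inverted, so the quantum intersection numbers give back all the stationary invariants with a Hodge class. As a consequence, the quantum Witten--Kontsevich series satisfies a closed KdV hierarchy, and we obtain a recursion that involves only quantum intersection numbers and determines them. Finally, we find the quantum version of the Virasoro constraint $L_0$, and prove that the constraints $L_m$ with $m\ge1$ have no deformation of the usual form.
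\end{abstract}


\maketitle

\section{Introduction}

The Witten--Kontsevich theorem \cite{Wit91,Kon92} on the numbers $\cor{\tau_{d_1}\ldots\tau_{d_n}}_g=\int_{\oM_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$ can be stated in two ways. The first says that a second derivative of their generating series solves the Korteweg--de Vries (KdV) hierarchy. The second computes the numbers one at a time: apply several KdV flows to a Hamiltonian density and evaluate the result at $u=x$. The two statements are equivalent because the KdV flows are derivations of the algebra of differential polynomials.

\medskip

Buryak and Rossi \cite{BR16} quantized the KdV hierarchy. With the quantum flows, the second statement becomes a definition \cite{BDGR20,Blo22}, recalled in Section~\ref{sec:background}. It produces the \emph{quantum intersection numbers} $\cor{\tau_{d_1}\ldots\tau_{d_n}}_{l,g-l}$, which are the classical ones for $l=g$. We normalize them as in~\cite{BB24} and put
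$$
\mcF:=\sum_{0\le l\le g}\ \sum_{n,d_1,\ldots,d_n\ge0}\eps^{2l}\hbar^{g-l}\cor{\tau_{d_1}\ldots\tau_{d_n}}_{l,g-l}\frac{t_{d_1}\cdots t_{d_n}}{n!},\qquad \d_k:=\frac{\d}{\d t_k},\qquad T:=\sum_{k\ge0}t_{k+1}\d_k.
$$
Blot \cite{Blo22} proved the string equation
\begin{equation}\label{eq:string}
\d_0\mcF=T\mcF+\frac{t_0^2}{2}-\frac{\hbar}{24}
\end{equation}
and computed the numbers with $l=0$. With $S(z):=\frac{\sinh(z/2)}{z/2}$, $n\ge1$ and $2g-2+n>0$, he found
\begin{equation}\label{eq:Blot}
\sum_{d_1,\ldots,d_n\ge0}\cor{\tau_{d_1}\ldots\tau_{d_n}}_{0,g}a_1^{d_1}\cdots a_n^{d_n}=A^{2g-3+n}\,\Coef_{z^{2g}}\frac{\prod_i S(a_iz)}{S(z)},\qquad A:=\sum a_i.
\end{equation}
The quantum flows are not derivations, so the first form of the Witten--Kontsevich theorem does not pass to $\mcF$.

\medskip

Blot and Buryak \cite{BB24} gave a geometric meaning to the numbers with arbitrary $l$. Let $\omega\in H^2(\CP^1)$ be the class of a point. For tuples $\mu,\nu$ of positive integers with the same sum, let
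$$
\Big\langle\mu,\lambda_l\prod_{j=1}^n\tau_{d_j}(\omega),\nu\Big\rangle^\circ_g
$$
be the integral of $\lambda_l\prod_j\psi_j^{d_j}\mathrm{ev}_j^*(\omega)$ over the virtual class of the space of connected genus $g$ stable maps to $(\CP^1,0,\infty)$ with labeled ramification profiles $\mu$ and $\nu$. For $\od=(d_1,\ldots,d_n)$, $n\ge1$, let $k:=\sum d_j-2g+l+1$. If $k\ge1$, put
$$
P_{g,l,\od}(a_1,\ldots,a_k):=\Big\langle A,\lambda_l\prod_{j=1}^n\tau_{d_j}(\omega),(a_1,\ldots,a_k)\Big\rangle^\circ_g.
$$
If $k=0$ and $n=1$, let $P_{g,l,\od}$ be the constant $(-1)^g\int_{\oM_{g,2}}\lambda_g\lambda_l\psi_1^{d_1}$. In the remaining cases put $P_{g,l,\od}:=0$. The main theorem of \cite{BB24} says that $P_{g,l,\od}$ is a polynomial and that
\begin{equation}\label{eq:BB}
\cor{\tau_0\tau_{d_1}\ldots\tau_{d_n}}_{l,g-l}=\frac{1}{k!}\Coef_{a_1\cdots a_k}P_{g,l,\od},
\end{equation}
the right-hand side being read as zero for $k<0$. Later, Blot, Lewa\'nski, and Shadrin \cite{BLS24} expressed the quantum correlators of any cohomological field theory (CohFT) through rubber integrals and, under a degree condition, through $\Omega$-classes. They also proved the quantum dilaton equation.

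\medskip

Formula \eqref{eq:BB} describes a derivative of $\mcF$ only at $t_*=0$. It sees only one coefficient of $P_{g,l,\od}$, and only profiles with one part over $0$. We remove these three restrictions by deforming the product of power series in the times.

\medskip

Set $\deg t_k:=1$ and $\deg\eps^2=\deg\hbar:=2$. Let $\hcA$ be the algebra of formal series in $t_*,\eps^2,\hbar$ whose homogeneous components are polynomials, and let $D$ be the operator multiplying each component by its degree. Put $K(z):=\frac{e^z}{(e^z-1)^2}$. For $f,h\in\hcA$, define $f_{(n)}h$ and $f\circ h$ by
\begin{gather}
Y(f,z)h=\sum_{n\in\mbZ}\frac{f_{(n)}h}{z^{n+1}}:=\mult\bigg[(e^{zT}\otimes1)\exp\bigg(\hbar\sum_{j,k\ge0}(-1)^kK^{(j+k)}(z)\,\d_j\otimes\d_k\bigg)(f\otimes h)\bigg],\label{eq:Y}\\
f\circ h:=\res_{z=0}\frac{Y(f,z)h}{1-e^{-z}}\,dz=fh+O(\hbar),\notag
\end{gather}
where $\mult$ is the usual multiplication. These operations are explicit and contain no geometric data.

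\medskip

Let $w:=\d_0^2\mcF$ and $w_e:=\d_0^ew$. We will see that these series lie in $\hcA$. For a symmetric polynomial $Q=\sum Q_{e_1,\ldots,e_k}a_1^{e_1}\cdots a_k^{e_k}$ in $k\ge0$ variables, and for $e\ge0$, put
$$
Q[w]:=\frac{1}{k!}\sum Q_{e_1,\ldots,e_k}\,w_{e_1}\circ(w_{e_2}\circ(\cdots(w_{e_k}\circ1)\cdots)),\qquad \nabla_e:=\frac{w_{(e+1)}}{\hbar\,(e+1)!}.
$$
The series $Q[w]$ and the operator $\nabla_e$ are built from the quantum intersection numbers alone. Finally, we write $\cor{\ }'_g$ for the invariants with a possibly disconnected domain of arithmetic genus $g$ that has no connected component of degree zero.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $\od\in\mbZ_{\ge0}^n$, and $\d_\od:=\d_{d_1}\cdots\d_{d_n}$.
\begin{enumerate}
\item The operators $w_e\circ$ commute with each other, and $Q[w]|_{t_*=0}=\frac{1}{k!}\Coef_{a_1\cdots a_k}Q$ for every $Q$. We have the identity of power series
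\begin{equation}\label{eq:main}
\d_0\d_\od\mcF=\sum_{0\le l\le g}\eps^{2l}\hbar^{g-l}P_{g,l,\od}[w].
\end{equation}

\item Conversely, if $k=\sum d_j-2g+l+1\ge1$, then every coefficient of $P_{g,l,\od}$ is given by
\begin{equation}\label{eq:inverse}
\Coef_{a_1^{e_1}\cdots a_k^{e_k}}P_{g,l,\od}=\Coef_{\eps^{2l}\hbar^{g-l}}\left.\left(e^{-\nabla_1}\nabla_{e_1}\cdots\nabla_{e_k}\,\d_0\d_\od\mcF\right)\right|_{t_*=0}.
\end{equation}
Only finitely many terms of the exponential contribute.

\smallskip

\item Let $Q$ be a symmetric polynomial in $m\ge1$ variables. For $g\in\mbZ$ and $l\ge0$ such that $k:=\sum d_j-2g+l+2-m\ge1$, the sum
$$
P^Q_{g,l,\od}(a_1,\ldots,a_k):=\sum_{\substack{\mu\in\mbZ_{\ge1}^m\\ \sum\mu_i=A}}\frac{\mu_1\cdots\mu_m}{m!}\,Q(\mu)\Big\langle\mu,\lambda_l\prod_{j=1}^n\tau_{d_j}(\omega),(a_1,\ldots,a_k)\Big\rangle'_g
$$
is a polynomial of degree at most $\deg Q+2(g+m-1)+n$. Summing over such $g$ and $l$, we have
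$$
\d_\od\,Q[w]=\sum_{g,l}\eps^{2l}\hbar^{g-l+m-1}P^Q_{g,l,\od}[w].
$$
Formula \eqref{eq:inverse} holds for $P^Q_{g,l,\od}$, with $\d_\od\,Q[w]$ and $\hbar^{g-l+m-1}$ in place of $\d_0\d_\od\mcF$ and $\hbar^{g-l}$.
\end{enumerate}
\end{theorem}

Setting $t_*=0$ in \eqref{eq:main} gives \eqref{eq:BB}. For fixed $a_1,\ldots,a_k$, the sum in assertion 3 is finite, and $Q$ can be chosen to single out any one partition $\mu$. Thus the theorem expresses \emph{every} stationary invariant of $(\CP^1,0,\infty)$ of positive degree with a class $\lambda_l$ through the quantum intersection numbers. The version for an arbitrary CohFT is Theorem~\ref{thm:CohFT}.

\medskip

For $n=1$, the $t_0$-derivative of \eqref{eq:main} says that $w$ solves the quantum KdV hierarchy, provided that all the products are taken with $\circ$. This restores the first form of the Witten--Kontsevich theorem. To state it for the coefficients, put
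$$
W_g(a_1,\ldots,a_n):=\sum_{l=0}^gs^l\sum_{d_1,\ldots,d_n\ge0}\cor{\tau_0^2\tau_{d_1}\ldots\tau_{d_n}}_{l,g-l}a_1^{d_1}\cdots a_n^{d_n}.
$$
By \eqref{eq:string}, if $n\ge1$ and $2g-2+n>0$, then dividing $W_g$ by $A^2$ removes the insertion $\tau_0^2$.

\begin{theorem}\label{thm:KdV}
The series $w=\d_0^2\mcF$ satisfies the equations
\begin{align}
\d_1w&=\d_0\left(\frac12\,w\circ w+\frac{\eps^2}{12}\d_0^2w\right),\label{eq:KdV}\\
(D-1)w&=T\left(\frac12\,w\circ w+\frac{\eps^2}{12}T^2w\right).\label{eq:KdV2}
\end{align}
It is the only solution of \eqref{eq:KdV2} in $\hcA$ that equals $t_0$ up to terms of degree at least $2$. Equivalently, the polynomials $W_g$ are determined by $W_g()=0$, $W_0(a_1)=1$, and the relations
\begin{multline}\label{eq:recursion}
(2g-1+n)W_g(a_1,\ldots,a_n)=\frac{sA^3}{12}W_{g-1}(a_1,\ldots,a_n)\\
+\frac A2\sum_{\substack{I\subset[n]\\ g_1+g_2+m=g}}\ \sum_{\substack{b\in\mbZ_{\ge1}^m\\ |b|\le A_I}}\frac{b_1\cdots b_m}{m!}\,W_{g_1}(a_I,-b)\,W_{g_2}(a_{I^c},b),\qquad a_1,\ldots,a_n\in\mbZ_{\ge1}.
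\end{multline}
\end{theorem}

The coefficient of $s^g$ in \eqref{eq:recursion} involves only $m=0$, and is the classical recursion used by Liu and Xu \cite{LX11}.

\medskip

The classical series is also characterized by the Virasoro constraints $L_m$, $m\ge-1$ \cite{DVV91}. The problem of deforming them was raised in \cite{Blo22}, and \eqref{eq:string} solves it for $m=-1$. Put $\wtt_k:=t_k-\delta_{k,1}$. For $m\ge0$, the genus $0$ part of $L_m$ is the following equation for $\mcF_0:=\mcF|_{\eps=\hbar=0}$:
\begin{equation}\label{eq:Lm}
\sum_{k\ge0}\frac{(2k+2m+1)!!}{(2k-1)!!}\wtt_k\d_{k+m}\mcF_0+\frac12\sum_{j+k=m-1}(2j+1)!!(2k+1)!!\,\d_j\mcF_0\,\d_k\mcF_0=0.
\end{equation}
By a \emph{deformation} of it we mean an equation
\begin{equation}\label{eq:deformation}
\sum_{j,k\ge0}\left(\mathsf a_{jk}\wtt_j\wtt_k+\mathsf b_{jk}\wtt_j\d_k\mcF+\mathsf c_{jk}\d_j\mcF\,\d_k\mcF+\mathsf d_{jk}\d_j\d_k\mcF\right)+\left(\mathsf p\,\hbar\frac{\d}{\d\hbar}+\mathsf q\,\eps\frac{\d}{\d\eps}+\mathsf r\right)\mcF=\mathsf k
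\end{equation}
with coefficients in $\mbC[[\eps,\hbar]]$, all of which, except possibly $\mathsf p$ and $\mathsf q$, reduce at $\eps=\hbar=0$ to those of~\eqref{eq:Lm}.

\begin{theorem}\label{thm:Virasoro}
\leavevmode
\begin{enumerate}
\item For $n\ge1$ and $2g-2+n>0$, we have
\begin{equation}\label{eq:level}
\Big(4g-3+n-l-\sum d_i\Big)\Big\langle\prod_{i=1}^n\tau_{d_i}\Big\rangle_{l,g-l}=-\frac12\sum_{j,k\ge0}(-1)^jB_{j+k+2}\Big\langle\tau_j\tau_k\prod_{i=1}^n\tau_{d_i}\Big\rangle_{l,g-l-1}.
\end{equation}
Consequently, $\mcF$ satisfies a deformation of \eqref{eq:Lm} with $m=0$:
\begin{equation}\label{eq:L0}
\bigg(\sum_{k\ge0}(2k+1)\wtt_k\d_k-2\hbar\frac{\d}{\d\hbar}-\hbar\sum_{j,k\ge0}(-1)^jB_{j+k+2}\d_j\d_k\bigg)\mcF\in\mbC[[\eps,\hbar]].
\end{equation}

\item For $m\ge1$, the series $\mcF$ satisfies no deformation of \eqref{eq:Lm}.
\end{enumerate}
\end{theorem}

By \eqref{eq:level}, the numbers with $\sum d_i=4g-3+n-l$ determine all the others. For $l=g-1$, its right-hand side consists of classical intersection numbers. We do not obtain a closed formula like \eqref{eq:Blot} for $0<l<g$.

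\begin{remark}
Several of our tools have predecessors. Wang \cite{Wan24} used the Heisenberg vertex algebra, in the jet variables, to quantize the dispersionless KdV hierarchy; see also \cite{Blo25}. The product $\circ$ is Zhu's product \cite{Zhu96}, written in the coordinate of the cylinder. The Bernoulli operator $e^\Delta$ of Lemma~\ref{lem:vertex} appears in \cite{vIR24}, and \eqref{eq:level} parallels the reconstruction of the double ramification cycle from its top degree part in \cite[Theorem~1.3]{BMP25}. The automorphism $\Psi$ of Lemma~\ref{lem:Psi} was suggested by the rubber integrals of \cite{BLS24}, and by the conjugation of the operators $\alpha_{-a}$ with the exponential of the cut-and-join operator in~\cite{OP06}. The new point is that the times, and not only the jet variables, generate a Heisenberg vertex algebra, and that the quantum tau-function identifies the two algebras up to a shift of $u_x$.
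\end{remark}

\subsection{Plan of the paper}

Section~\ref{sec:background} contains the definitions, the results that we quote, and the statement for an arbitrary CohFT. This statement and Theorem~\ref{thm:main} are proved in Section~\ref{sec:main}. Sections~\ref{sec:KdV} and~\ref{sec:Virasoro} are devoted to Theorems~\ref{thm:KdV} and~\ref{thm:Virasoro}.

\subsection{Notations and conventions}

\begin{itemize}
\item We write $[n]$ for $\{1,\ldots,n\}$ and $I^c$ for the complement of $I\subset[n]$. The subtuple of $a=(a_1,\ldots,a_n)$ indexed by $I$ is $a_I$. The sums of the entries of $a$ and $a_I$ are $A$ and $A_I$. For other tuples we write $|b|:=\sum b_i$.
\item $B_k$ are the Bernoulli numbers, $B_2=\frac16$. Correlators with a negative index are zero, and $W_{-1}:=0$.
\item Repeated Greek indices are summed. Sums of integrals over $\oM_{g,n}$ include only the terms with $2g-2+n>0$.
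\end{itemize}

\section{Quantum intersection numbers}\label{sec:background}

Fix a CohFT $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n},\mbC)$ with metric $\eta$, and a basis $\{\phi_\alpha\}$ of $V$ in which $\phi_1$ is the unit. No semisimplicity or homogeneity is assumed. The setting of the introduction is the trivial CohFT $V=\mbC$, $c_{g,n}=1$, for which we drop the Greek indices.

\subsection{Differential polynomials and the star product}

Define $\hcA$, $D$, and $T$ as in the introduction, using variables $u^\alpha_k$ instead of $t_k$, and put $\d_{\alpha,k}:=\frac{\d}{\d u^\alpha_k}$. Define $f_{(n)}h$ and $f\circ h$ by \eqref{eq:Y}, with $\eta^{\alpha\beta}\d_{\alpha,j}\otimes\d_{\beta,k}$ instead of $\d_j\otimes\d_k$. Give $u^\alpha_k$ \emph{weight} $k$, and give $\eps^2$ and $\hbar$ weight~$-2$. The series whose monomials have weights bounded from above form the algebra of \emph{differential polynomials} $\cA\subset\hcA$.

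\medskip

The \emph{symbol} of $f\in\hcA$ is the collection
$$
f(a_1,\ldots,a_k):=\sum_{e_1,\ldots,e_k\ge0}\left.\d_{\alpha_1,e_1}\cdots\d_{\alpha_k,e_k}f\right|_{u=0}a_1^{e_1}\cdots a_k^{e_k},\qquad k\ge0.
$$
Each argument carries a Greek index, which we do not display. When a summation variable occurs, with either sign, as an argument of two factors of a product, its two indices are contracted by $\eta^{\alpha\beta}$. At each order in $\eps$ and $\hbar$ the symbol is a polynomial, so it is determined by its values at positive integers. The operator $T$ multiplies the symbol by $A$.

\medskip

The substitution $u^\alpha_k=\sum_{a\in\mbZ}a^kp^\alpha_ae^{ax}$ turns $f$ into $\sum\frac{1}{k!}f(a_1,\ldots,a_k)p_{a_1}\cdots p_{a_k}e^{Ax}$. Let $\overline f$ be the part with $A=0$. Commutators are taken with respect to the product
$$
f\star h:=f\exp\bigg(\hbar\sum_{b\ge1}b\,\eta^{\alpha\beta}\overleftarrow{\frac{\d}{\d p^\alpha_b}}\,\overrightarrow{\frac{\d}{\d p^\beta_{-b}}}\bigg)h.
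$$
Our $x$, $u_k$, $\eps^2$, $\hbar$ are $ix$, $i^{-k}u_k$, $-\eps^2$, $i\hbar$ in the notation of \cite{BR16,BB24}. Working in these variables absorbs the power of $i$ by which the correlators are normalized in \cite{BB24,BLS24}.

\subsection{The double ramification cycles and the quantum hierarchy}

We use two facts about the double ramification (DR) cycle.
\begin{itemize}
\item[(DR1)] The class $\DR_g(-A,a_1,\ldots,a_k)\in H^{2g}(\oM_{g,k+1})$ is a polynomial in $a_1,\ldots,a_k$ of degree at most $2g$ \cite{Pix23,Spe24}.
\item[(DR2)] If $\pi\colon\oM_{g,k+2}\to\oM_{g,k+1}$ forgets the last point, then the polynomial $\pi_*\DR_g(-A-b,a_1,\ldots,a_k,b)$ is divisible by $b^2$. This is \cite[Theorem~7.1(a)]{BMP25} in codimension $g$ and with zero twist, combined with \cite[Theorem~1]{JPPZ17}.
\end{itemize}

Put $C_{g,n}:=c_{g,n}\sum_l\eps^{2l}\hbar^{g-l}\lambda_l$. The densities of the quantum DR hierarchy are $G_{\alpha,-1}:=\eta_{\alpha\beta}u^\beta_0$ and, for $d\ge0$, the series with the symbol
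$$
G_{\alpha,d}(a_1,\ldots,a_k):=\sum_{g}\int_{\oM_{g,k+1}}\DR_g(-A,a_1,\ldots,a_k)\,\psi_1^d\,C_{g,k+1}(\phi_\alpha\otimes\phi_{\alpha_1}\otimes\cdots\otimes\phi_{\alpha_k}).
$$
By (DR1), their monomials have nonpositive weights. The \emph{quantum flows} are $\xi_{\alpha,d}f:=\frac1\hbar[f,\overline G_{\alpha,d}]$, $d\ge0$. Buryak and Rossi \cite{BR16} proved that they commute, that $\xi_{1,0}=T$, and that
\begin{equation}\label{eq:BR}
T(D-1)G_{\alpha,d+1}=\xi_{1,1}G_{\alpha,d},\qquad d\ge-1.
\end{equation}

For $f\in\cA$, define the series in the times $t^\alpha_d$
$$
\Phi(f):=\exp\Big(\sum_{d\ge0}t^\alpha_d\xi_{\alpha,d}\Big)f\,\Big|_{u^\beta_k=\delta^{\beta,1}\delta_{k,1}},\qquad w^\alpha_e:=\Phi(u^\alpha_e)=\Big(\frac{\d}{\d t^1_0}\Big)^ew^\alpha_0.
$$
Let $H_{\alpha,d-1}:=\sum_k(-T)^k\d_{1,k}G_{\alpha,d}$ be the variational derivative of $\overline G_{\alpha,d}$ with respect to $u^1$. The definition of the star product gives
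\begin{equation}\label{eq:TH}
TH_{\alpha,d-1}=\xi_{\alpha,d}G_{1,-1}.
\end{equation}
By its construction \cite{BDGR20,Blo22,BLS24}, the generating series of the quantum correlators satisfies
\begin{equation}\label{eq:defF}
\frac{\d^2\mcF}{\d t^1_0\d t^\alpha_d}=\Phi(H_{\alpha,d-1}).
\end{equation}
For the trivial CohFT we have \cite{BR16}
\begin{equation}\label{eq:G0}
G_0=\frac{u_0^2}{2}+\frac{\eps^2}{24}u_2-\frac{\hbar}{24}.
\end{equation}
Hence $H_{-1}=u_0$, and $w_e=\d_0^{e+2}\mcF$ as in the introduction. In higher rank, $w^\alpha_0$ need not be a second derivative of $\mcF$.

\subsection{The theorem for an arbitrary CohFT}

Let $\od=((\alpha_1,d_1),\ldots,(\alpha_n,d_n))$, $n\ge0$, and $\xi_\od:=\prod_j\xi_{\alpha_j,d_j}$. Consider the stable maps to $(\CP^1,0,\infty)$ with $n$ interior points, labeled profiles $\mu,\nu$, and a possibly disconnected domain with no connected component of degree zero. Attach $\phi_{\alpha_j}$ to the $j$-th interior point, and a basis vector of $V$ to each relative point. Let $Z_\od(\mu,\nu)$ be the virtual integral of $\prod_j\psi_j^{d_j}\mathrm{ev}_j^*(\omega)$ times the pullbacks of the classes $\hbar^{-1}C$ of all the connected components, summed over all topological types. For a rational component with only two marked points, $C$ means $\eta$.

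\medskip

Let $f$ be a collection of symmetric functions of nonempty tuples of positive integers, for example a symbol. Define another such collection by
$$
(M_\od f)(a):=\sum_{m\ge1}\frac{\hbar^m}{m!}\sum_{\mu\in\mbZ_{\ge1}^m,\ |\mu|=A}\mu_1\cdots\mu_m\,f(\mu)\,Z_\od(\mu,a).
$$

From now on we \emph{identify $t^\alpha_k$ with $u^\alpha_k$}, so that $\Phi(f)$ is a series in the same variables as $f$. We write $f[w]$ for the result of replacing each monomial $u^{\alpha_1}_{e_1}\cdots u^{\alpha_k}_{e_k}$ of $f$ by $w^{\alpha_1}_{e_1}\circ(\cdots(w^{\alpha_k}_{e_k}\circ1)\cdots)$. We also put $\nabla_{\alpha,e}:=\frac{\eta_{\alpha\beta}}{\hbar(e+1)!}(w^\beta_0)_{(e+1)}$.

\begin{theorem}\label{thm:CohFT}
For any CohFT and any $f\in\cA$, the following holds.
\begin{enumerate}
\item If $n\ge1$, then $\xi_\od f$ vanishes at $u=0$, and its symbol at positive integers is $M_\od f$.
\item We have $\Phi(f)\in\hcA$, the operators $w^\alpha_e\circ$ commute, and $\Phi(f)=f[w]$. Hence
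$$
\d_{\alpha_1,d_1}\cdots\d_{\alpha_n,d_n}f[w]=(\xi_\od f)[w].
$$
In particular, the series $w^\alpha_0$ solve the closed system $\d_{\beta,d}w^\alpha_0=(\xi_{\beta,d}u^\alpha_0)[w]$.
\item We have
$$
\left.\d_{\alpha_1,e_1}\cdots\d_{\alpha_k,e_k}f\right|_{u=0}=\left.e^{-\nabla_{1,1}}\nabla_{\alpha_1,e_1}\cdots\nabla_{\alpha_k,e_k}\Phi(f)\right|_{t=0},
$$
where the exponential series is finite at each order in $\eps$ and $\hbar$.
\end{enumerate}
\end{theorem}

Assertion 1 is the degeneration argument of \cite{BB24}, carried out for general profiles and CohFTs. The substance of the theorem is in assertions 2 and 3.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:CohFT}}\label{sec:main}

Let $\sigma:=\exp(\d_{1,1})$ be the shift $u^1_1\mapsto u^1_1+1$. It is well defined on $\cA$, because at each order in $\eps$ and $\hbar$ the bound on the weight bounds the power of $u^1_1$. The main step is to establish that
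\begin{equation}\label{eq:key}
\Phi=\Psi\sigma,
\end{equation}
where $\Psi$ is a linear automorphism of $\hcA$ that preserves all the products $f_{(n)}h$.

\subsection{The products $f_{(n)}h$}

Write $K(z)=z^{-2}+K_+(z)$. The series $K_+$ is even, and $K_+^{(r)}(0)=-\frac{B_{r+2}}{r+2}$. The following properties can be read off from \eqref{eq:Y}.
\begin{itemize}
\item Degrees add under $f_{(n)}h$. So $D$ is a derivation of these products, and identities between them can be checked on polynomials.
\item The weight of $f_{(n)}h$ is at most the sum of the weights of $f$ and $h$, minus $n+1$.
\item For $n\ge0$, the operator $f_{(n)}$ is divisible by $\hbar$, and it is zero if $f$ is a constant.
\item Since $(-1)^kK^{(k)}(z)$ has polar part $(k+1)!\,z^{-k-2}$, we have
\begin{equation}\label{eq:modes}
(G_{\alpha,-1})_{(0)}=0,\qquad (G_{\alpha,-1})_{(e+1)}=\hbar\,(e+1)!\,\d_{\alpha,e},\quad e\ge0.
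\end{equation}
\end{itemize}

\begin{lemma}\label{lem:vertex}
For $f,h\in\hcA$, $m\ge0$, and $n\in\mbZ$, we have
\begin{equation}\label{eq:Borcherds}
[f_{(m)},h_{(n)}]=\sum_{j=0}^m\binom mj(f_{(j)}h)_{(m+n-j)},\qquad (Tf)_{(n)}=-nf_{(n-1)}.
\end{equation}
\end{lemma}
\begin{proof}
Define $Y_0$ by \eqref{eq:Y} with $z^{-2}$ in place of $K(z)$. This is Wick's formula for the fields of the Heisenberg vertex algebra, and \eqref{eq:Borcherds} holds in any vertex algebra \cite{Kac98}. Put
$$
\Delta:=\frac\hbar2\sum_{j,k}(-1)^kK_+^{(j+k)}(0)\,\eta^{\alpha\beta}\d_{\alpha,j}\d_{\beta,k},\qquad \Delta'(z):=\hbar\sum_{j,k}(-1)^kK_+^{(j+k)}(z)\,\eta^{\alpha\beta}\d_{\alpha,j}\otimes\d_{\beta,k}.
$$
The Leibniz rule gives $e^\Delta\,\mult=\mult\;e^{\Delta'(0)}(e^\Delta\otimes e^\Delta)$. From $[\d_{\alpha,j},T]=\d_{\alpha,j-1}$, where $\d_{\alpha,-1}:=0$, we get $[\Delta,T]=0$ and $\Delta'(0)(e^{zT}\otimes1)=(e^{zT}\otimes1)\Delta'(z)$. Therefore $e^\Delta Y_0(f,z)h=Y(e^\Delta f,z)e^\Delta h$, which carries \eqref{eq:Borcherds} from $Y_0$ to $Y$.
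\end{proof}

\begin{lemma}\label{lem:symbols}
For $f,h\in\hcA$, we have $[h,\overline f]=f_{(0)}h$ and $(f_{(0)}h)|_{u=0}=0$. For $k\ge0$ and $a\in\mbZ_{\ge1}^k$,
\begin{align}
(f_{(0)}h)(a)&=\sum_{I\subset[k]}\sum_{m\ge1}\frac{\hbar^m}{m!}\sum_{b\in\mbZ_{\ge1}^m,\ |b|=A_I}b_1\cdots b_m\,f(a_I,-b)\,h(a_{I^c},b),\label{eq:symbol0}\\
(f\circ h)(a)&=\sum_{I\subset[k]}\sum_{m\ge0}\frac{\hbar^m}{m!}\sum_{b\in\mbZ_{\ge1}^m,\ |b|\le A_I}b_1\cdots b_m\,f(a_I,-b)\,h(a_{I^c},b).\label{eq:symbolcirc}
\end{align}
In particular, $1\circ h=h$ and $u^\alpha_e\circ h=u^\alpha_eh$.
\end{lemma}
\begin{proof}
We may take $f,h$ to be polynomials. Put $q:=e^z$. The function $K^{(r)}(z)$ is rational in $q$, and its only pole is $q=1$. Its expansions at $q=0$ and $q=\infty$ are $\sum_{b\ge1}b^{r+1}q^b$ and $(-1)^r\sum_{b\ge1}b^{r+1}q^{-b}$. So for $a\in\mbZ^k$, the symbol of $Y(f,z)h$ is the expansion at $z=0$ of a rational function
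$$
R(q)=\sum_{I\subset[k]}\sum_{m\ge0}\frac{\hbar^m}{m!}q^{A_I}R_{I,m}(q),
$$
where $R_{I,m}$ is regular away from $q=1$ and has the expansions
$$
\sum_{b\in\mbZ_{\ge1}^m}b_1\cdots b_m\,f(a_I,b)h(a_{I^c},-b)\,q^{|b|}\quad\text{and}\quad\sum_{b\in\mbZ_{\ge1}^m}b_1\cdots b_m\,f(a_I,-b)h(a_{I^c},b)\,q^{-|b|}
$$
at $0$ and $\infty$, respectively.

By the residue theorem, $(f_{(0)}h)(a)=\res_{q=1}R\frac{dq}{q}$ is the constant term of $R$ at $\infty$ minus its constant term at $0$. These two constant terms are the symmetrized coefficients of $\frac{1}{k!}p_{a_1}\cdots p_{a_k}e^{Ax}$ in $h\star\overline f$ and in $\overline f\star h$. Hence $f_{(0)}h=[h,\overline f]$. The terms with $m=0$ cancel in the difference. If all the $a_i$ are positive, the terms with $m\ge1$ vanish at $q=0$, and we get \eqref{eq:symbol0}. For $k=0$ the sum in \eqref{eq:symbol0} is empty, so $(f_{(0)}h)|_{u=0}=0$.

Next, $(f\circ h)(a)=\res_{q=1}R\frac{dq}{q-1}$. For positive $a_i$ this form is regular at $q=0$. Also, $-\res_{q=\infty}q^{r}\frac{dq}{q-1}$ is $1$ for $r\ge0$ and $0$ for $r<0$. This gives \eqref{eq:symbolcirc}. If $f$ is a constant or is linear in the variables $u$, then a nonzero term with $m\ge1$ would have $I=\emptyset$, which contradicts $|b|\le A_I$. So only $m=0$ remains, and $f\circ h=fh$.
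\end{proof}

Thus $\xi_{\alpha,d}=\hbar^{-1}(G_{\alpha,d})_{(0)}$. This operator acts on $\hcA$ and raises the weight by at most $1$. By \eqref{eq:Borcherds} with $m=0$, it is a derivation of all the products $f_{(n)}h$.

\subsection{Proving assertion 1 of Theorem~\ref{thm:CohFT}}

Degenerate the target into a chain of two lines, and send the insertions $\od$ to the first line and the insertions $\od'$ to the second. The classes $\hbar^{-1}C_{g,n}$ satisfy both gluing axioms of a CohFT, with the bivector $\hbar\eta^{\alpha\beta}$ at each node. A connected component of degree zero has no relative points. Hence the glued curve has no such component exactly when neither of its two halves has one. The degeneration formula \cite[Theorem~3.15]{Li02} therefore reads
$$
Z_{\od\sqcup\od'}(\mu,\nu)=\sum_{m\ge1}\frac{\hbar^m}{m!}\sum_{b\in\mbZ_{\ge1}^m,\ |b|=|\mu|}b_1\cdots b_m\,Z_\od(\mu,b)\,Z_{\od'}(b,\nu),
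$$
that is, $M_{\od\sqcup\od'}=M_{\od'}M_\od$. So it is enough to treat $n=1$.

\medskip

We first show that $M_\emptyset=1$. Give the coefficient of $\eps^{2l}\hbar^j$ in $f(a_1,\ldots,a_k)$ the degree $2l+2j+k$. Disconnected invariants are sums of products of connected ones. A connected component of genus $g'$ with $m'\ge1$ points over $0$ and $k'\ge1$ points over $\infty$ raises the degree by $2g'-2+m'+k'$. This number is positive unless the component is a rational cover with profiles $(b),(b)$. Such a cover contributes $\frac{\eta}{\hbar b}$, so the domains consisting only of these covers give the identity operator. Hence $M_\emptyset-1$ raises the degree, and $M_\emptyset$ is invertible. Since $M_\emptyset^2=M_\emptyset$, we get $M_\emptyset=1$.

\medskip

Now let $\od=(\alpha,d)$. The connected invariant with this insertion and profiles $b,a_I$ is equal to $\hbar^{-1}G_{\alpha,d}(a_I,-b)$. This is \cite[Lemma~3.1]{BB24}, where the inserted class is $\lambda_l$. Its proof, by the rigidification formula \cite[Lemma~2]{MP06} and the projection formula, applies to any class pulled back from the moduli space of curves. Separate the connected component that carries the interior point, and use $M_\emptyset=1$ for the others. We obtain
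$$
(M_{\alpha,d}f)(a)=\sum_{I\subset[k]}\sum_{m\ge1}\frac{\hbar^{m-1}}{m!}\sum_{b\in\mbZ_{\ge1}^m,\ |b|=A_I}b_1\cdots b_m\,G_{\alpha,d}(a_I,-b)\,f(a_{I^c},b).
$$
By \eqref{eq:symbol0}, this is $(\xi_{\alpha,d}f)(a)$. The vanishing at $u=0$ is part of Lemma~\ref{lem:symbols}.

\subsection{Proving \eqref{eq:key}}

\begin{lemma}\label{lem:unit}
We have $\d_{1,0}G_{\alpha,d}=G_{\alpha,d-1}$ for $d\ge0$, and $\d_{1,1}G_{\alpha,d}=0$ for $d\ge-1$.
\end{lemma}
\begin{proof}
The case $d=-1$ is clear. For $d\ge0$ we must show that $G_{\alpha,d}(a_1,\ldots,a_k,b)$, with the unit attached to $b$, equals $G_{\alpha,d-1}(a_1,\ldots,a_k)$ modulo $b^2$. We compare the genus $g$ terms. For $(g,k)=(0,0)$ both are absent, and for $(g,k)=(0,1)$ both equal $\delta_{d,0}\eta_{\alpha\alpha_1}$.

Otherwise the forgetful map $\pi\colon\oM_{g,k+2}\to\oM_{g,k+1}$ exists, and the class $C_{g,k+2}(\cdots\otimes\phi_1)$ is a pullback under $\pi$. For $d\ge1$ we have $\psi_1^d=\pi^*\psi_1^d+[\Gamma]\,\pi^*\psi_1^{d-1}$, where $\Gamma\cong\oM_{g,k+1}$ is the divisor on which the first and the last points lie on a rational bubble. For $d=0$ the second summand is absent. By (DR2), the first summand contributes a multiple of $b^2$. The restriction of $\DR_g(-A-b,a_1,\ldots,a_k,b)$ to $\Gamma$ is $\DR_g(-A,a_1,\ldots,a_k)$, so the second summand contributes the genus $g$ term of $G_{\alpha,d-1}$.
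\end{proof}

Introduce the series
$$
J_\alpha:=\sum_{d\ge-1}(-T)^{d+1}G_{\alpha,d}.
$$
A nonzero genus $g$ term of $G_{\alpha,d}$ with $k$ variables has $d\le2g-2+k$, so its degree is at least $d+2$. Hence $J_\alpha\in\hcA$, and $J_\alpha$ equals $G_{\alpha,-1}$ up to terms of degree at least $2$. After the shift $\sigma$, all the flows become modes of these series.

\begin{lemma}\label{lem:shift}
On $\cA$ we have $\displaystyle\sigma\,\xi_{\alpha,d}=\frac{(J_\alpha)_{(d+1)}}{\hbar\,(d+1)!}\,\sigma$ for all $d\ge0$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:Borcherds} to the operator $(G_{1,-1})_{(2)}$ and use \eqref{eq:modes}. This gives
\begin{equation}\label{eq:d1}
[\d_{1,1},f_{(n)}]=(\d_{1,1}f)_{(n)}+(\d_{1,0}f)_{(n+1)}.
\end{equation}
By Lemma~\ref{lem:unit}, the $j$-fold commutator of $\d_{1,1}$ with $(G_{\alpha,d})_{(0)}$ is therefore $(G_{\alpha,d-j})_{(j)}$ for $j\le d+1$. It is zero for larger $j$, because $\d_{1,0}G_{\alpha,-1}$ is a constant. Hence
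$$
\hbar\,\sigma\xi_{\alpha,d}\sigma^{-1}=\sum_{j=0}^{d+1}\frac{1}{j!}(G_{\alpha,d-j})_{(j)}.
$$
On the other hand, by the second identity in \eqref{eq:Borcherds}, the operator $((-T)^{e+1}G_{\alpha,e})_{(d+1)}$ equals $\frac{(d+1)!}{(d-e)!}(G_{\alpha,e})_{(d-e)}$ for $-1\le e\le d$, and it vanishes for $e>d$. Summing over $e$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:Psi}
There is a continuous $\mbC[[\eps^2,\hbar]]$-linear bijection $\Psi\colon\hcA\to\hcA$ such that $\Psi-1$ raises the degree and
$$
\Psi(D+\xi_{1,1})=D\Psi,\qquad \Psi(f_{(n)}h)=(\Psi f)_{(n)}\Psi h,\qquad (\Psi f)|_{u=0}=f|_{u=0},\qquad \Psi J_\alpha=G_{\alpha,-1}.
$$
It fixes $1$, and it commutes with every degree preserving operator that commutes with $\xi_{1,1}$.
\end{lemma}
\begin{proof}
All the terms of $G_{1,1}$ have degree at least $3$, so $\xi_{1,1}$ strictly raises the degree. Let $f$ be homogeneous of degree $r$. There is a unique series $Uf=f+f_{r+1}+f_{r+2}+\ldots$, with $\deg f_i=i$, that satisfies
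$$
(D+\xi_{1,1})Uf=r\,Uf.
$$
Indeed, this equation says that $-jf_{r+j}$ is the component of degree $r+j$ of $\xi_{1,1}Uf$, and that component depends only on the preceding terms. Extend $U$ to $\hcA$ by linearity and continuity. It is invertible, and we put $\Psi:=U^{-1}$. The first identity holds by construction.

The operator $D+\xi_{1,1}$ is a derivation of each product. So for homogeneous $f$ and $h$, the series $(Uf)_{(n)}Uh$ satisfies the conditions that define $U(f_{(n)}h)$, and the two coincide. The same uniqueness gives the linearity over $\mbC[[\eps^2,\hbar]]$ and the last sentence of the lemma. By Lemma~\ref{lem:symbols}, the terms $f_{r+j}$ vanish at $u=0$, which gives the third identity.

Finally, $\xi_{1,1}$ commutes with $T$, and $(D-1)G_{\alpha,-1}=0$. So \eqref{eq:BR} gives
$$
\xi_{1,1}J_\alpha=\sum_{d\ge-1}(-T)^{d+1}T(D-1)G_{\alpha,d+1}=-(D-1)J_\alpha.
$$
This means that $J_\alpha=UG_{\alpha,-1}$.
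\end{proof}

By Lemma~\ref{lem:Psi} and \eqref{eq:modes}, we have $\Psi\,(J_\alpha)_{(d+1)}=\hbar(d+1)!\,\d_{\alpha,d}\Psi$. Together with Lemma~\ref{lem:shift}, this gives $\Psi\sigma\,\xi_{\alpha,d}=\d_{\alpha,d}\Psi\sigma$. Therefore, for $f\in\cA$,
$$
\left.\d_{\alpha_1,d_1}\cdots\d_{\alpha_n,d_n}\Psi\sigma f\right|_{u=0}=\left.\Psi\sigma\,\xi_\od f\right|_{u=0}=\left.\xi_\od f\right|_{u^\beta_k=\delta^{\beta,1}\delta_{k,1}}.
$$
The right-hand side is the corresponding Taylor coefficient of $\Phi(f)$. This proves \eqref{eq:key}.

\subsection{Proving assertions 2 and 3 of Theorem~\ref{thm:CohFT}}

By \eqref{eq:key}, $\Phi(f)\in\hcA$. The map $\Psi$ preserves $\circ$, since $\circ$ is a linear combination of the products $f_{(n)}h$. So the last statement of Lemma~\ref{lem:symbols} gives
$$
w^\alpha_e\circ\Psi h=\Psi(\sigma u^\alpha_e\circ h)=\Psi\big((\sigma u^\alpha_e)\cdot h\big),\qquad h\in\hcA.
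$$
Thus $\Psi$ conjugates the operators $w^\alpha_e\circ$ to operators of ordinary multiplication. Hence they commute, and $f[w]=\Psi\sigma f=\Phi(f)$ for every monomial $f$. For a general $f\in\cA$, only finitely many of its monomials contribute to $\sigma f$ in each degree. So the sum defining $f[w]$ converges to $\Phi(f)$. Since $\d_{\alpha,d}\Phi=\Phi\,\xi_{\alpha,d}$, assertion 2 follows.

\medskip

We have $\eta_{\alpha\beta}w^\beta_0=\Psi G_{\alpha,-1}$, so \eqref{eq:modes} gives $\nabla_{\alpha,e}\Psi=\Psi\d_{\alpha,e}$. The shift $\sigma$ commutes with $\d_{\alpha,e}$, so $\nabla_{\alpha,e}\Phi=\Phi\,\d_{\alpha,e}$. For any $h\in\cA$, we then have
$$
h|_{u=0}=\Phi(\sigma^{-1}h)|_{t=0}=\sum_{j\ge0}\frac{(-1)^j}{j!}\Phi(\d_{1,1}^jh)\Big|_{t=0}=e^{-\nabla_{1,1}}\Phi(h)\Big|_{t=0},
$$
and the sum is finite at each order in $\eps$ and $\hbar$. Taking $h=\d_{\alpha_1,e_1}\cdots\d_{\alpha_k,e_k}f$ proves assertion~3.

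\subsection{Proving Theorem~\ref{thm:main}}

Take the trivial CohFT. A symmetric polynomial $Q$ in $k$ variables is the symbol of $f_Q:=\frac{1}{k!}\sum Q_{e_1,\ldots,e_k}u_{e_1}\cdots u_{e_k}$. By Theorem~\ref{thm:CohFT}, $Q[w]=\Phi(f_Q)$. At $t_*=0$ this equals $f_Q|_{u_e=\delta_{e,1}}=\frac{1}{k!}Q_{1,\ldots,1}$.

\medskip

Put $h:=\xi_{d_n}\cdots\xi_{d_2}H_{d_1-1}$. By \eqref{eq:defF}, $\d_0\d_\od\mcF=\Phi(h)$, and by \eqref{eq:TH}, $Th=\xi_\od u_0$. So at a nonempty tuple of positive integers we have $A\,h(a)=(M_\od u_0)(a)=\hbar A\,Z_\od(A,a)$. A domain with one point over $0$ and no component of degree zero is connected. Hence
$$
h(a_1,\ldots,a_k)=\sum\eps^{2l}\hbar^{g-l}P_{g,l,\od}(a_1,\ldots,a_k),
$$
where the sum is over the pairs $(g,l)$ with $\sum d_j-2g+l+1=k$. This formula also holds for $k=0$. For $n\ge2$, both sides vanish. For $n=1$, we have $h|_{u=0}=\d_0G_{d_1}|_{u=0}$, and $\DR_g(0,0)=(-1)^g\lambda_g$. Now \eqref{eq:main} and \eqref{eq:inverse} are assertions 2 and 3 of Theorem~\ref{thm:CohFT} for $h$.

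\medskip

Finally, let $Q$ have $m$ variables. On a domain of arithmetic genus $g$, the product of the classes $\hbar^{-1}C$ of the connected components is $\sum_l\eps^{2l}\hbar^{g-l-1}\lambda_l$. So $P^Q_{g,l,\od}$ is the coefficient of $\eps^{2l}\hbar^{g-l+m-1}$ in $M_\od f_Q$, that is, in the symbol of $\xi_\od f_Q$. In particular, it is a polynomial. The weight of $\xi_\od f_Q$ is at most $\deg Q+n$, which gives the bound on the degree. The remaining claims are assertions 2 and 3 of Theorem~\ref{thm:CohFT} for $\xi_\od f_Q$. \qed

\section{Proof of Theorem~\ref{thm:KdV}}\label{sec:KdV}

In the rest of the paper the CohFT is trivial. By \eqref{eq:BR} with $d=-1$ and by \eqref{eq:G0},
\begin{equation}\label{eq:flow1}
\xi_1u_0=T\left(\frac12\,u_0\circ u_0+\frac{\eps^2}{12}T^2u_0\right).
\end{equation}
Since $\Phi T=\d_0\Phi$ and $\Phi(u_0^2)=w\circ w$, applying $\Phi$ to \eqref{eq:flow1} gives \eqref{eq:KdV}.

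\medskip

Now apply $\Psi$ to \eqref{eq:flow1}. We have $w=\Psi u_0$, so Lemma~\ref{lem:Psi} gives $\Psi\xi_1u_0=(D-1)w$. The map $\Psi$ commutes with $T$ and preserves $\circ$, and we obtain \eqref{eq:KdV2}. Also, $w$ equals $t_0$ up to terms of degree at least $2$. For any series of this form, the degree $r$ component of the right-hand side of \eqref{eq:KdV2} involves only its components of degree less than $r$. This proves the uniqueness.

\medskip

The symbol of $w$ is $\sum_g\hbar^gW_g$ with $s=\eps^2/\hbar$, and $w|_{t_*=0}=0$. By \eqref{eq:symbolcirc}, relation \eqref{eq:recursion} is equation \eqref{eq:KdV2} written for the symbols at positive integers. These values determine the polynomial $W_g$, which can then be evaluated at negative arguments in the next steps of the recursion. \qed

\begin{remark}
The first steps give $W_0(a_1,a_2)=a_1+a_2$ and
$$
W_1(a)=\frac{a^4-a^2+sa^3}{24},\qquad W_2(a)=\frac{3a^8-10a^6+7a^4}{5760}+s\,\frac{4a^7-5a^5+a^3}{2880}+s^2\frac{a^6}{1152}.
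$$
So $\cor{\tau_5}_{1,1}=\frac{1}{720}$, $\cor{\tau_3}_{1,1}=-\frac{1}{576}$, and $\cor{\tau_1}_{1,1}=\frac{1}{2880}$. This agrees with \cite[Table~1]{Blo22}, up to the different sign convention used there.
\end{remark}

\section{Proof of Theorem~\ref{thm:Virasoro}}\label{sec:Virasoro}

\subsection{Proving assertion 1}

Put $L:=\hbar^{-1}(G_0)_{(1)}$. Only the first term of \eqref{eq:G0} contributes to $L$, and
$$
Y\Big(\frac{u_0^2}{2},z\Big)=\frac{(e^{zT}u_0)^2}{2}+\hbar\,(e^{zT}u_0)\sum_k(-1)^kK^{(k)}(z)\d_k+\frac{\hbar^2}{2}\sum_{j,k}(-1)^{j+k}K^{(j)}(z)K^{(k)}(z)\d_j\d_k.
$$
The coefficient of $z^{-2}$ in $(-1)^{j+k}K^{(j)}K^{(k)}$ is $(-1)^j(j+k+2)K_+^{(j+k)}(0)$. Hence
$$
L=\sum_{k\ge0}(k+1)u_k\d_k-\frac\hbar2\sum_{j,k\ge0}(-1)^jB_{j+k+2}\d_j\d_k.
$$
The second sum commutes with $T$, for the same reason as $\Delta$ does. So $[L,T]=T$.

\medskip

Apply $\d_1$ to the relation $T(D-1)G_2=\xi_1G_1$. By Lemma~\ref{lem:unit}, the left-hand side becomes $\d_0(D-1)G_2=DG_1$. By the same lemma and \eqref{eq:d1}, the right-hand side becomes $LG_1$. Thus $LG_1=DG_1$.

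\medskip

Put $E:=\frac{\eps}{2}\frac{\d}{\d\eps}$ and $N:=L-2D+E$. For dimension reasons, a term of $G_1$ with $k$ variables and the factor $\eps^{2l}\hbar^{g-l}$ has $2g+k-l=3$. So $(D-E)G_1=3G_1$. Identity \eqref{eq:Borcherds} gives $[L,f_{(0)}]=(Tf)_{(1)}+(Lf)_{(0)}=((L-1)f)_{(0)}$. Taking into account that $\hbar^{-1}$ has degree $-2$, we find
$$
[N,\xi_1]=\hbar^{-1}\Big(\big((L-1)-2(D-2)+E\big)G_1\Big)_{(0)}=\hbar^{-1}\big((3-D+E)G_1\big)_{(0)}=0.
$$
The operator $N$ preserves the degree, so it commutes with $\Psi$. Since $Nu_0=-u_0$, we get $(N+1)w=0$.

\medskip

By \eqref{eq:string}, $w=T^2\mcF+t_0+t_0t_1$. The operator $T$ is homogeneous for the degree and the weight, and it is injective on series without a constant term. In particular, $\mcF\in\hcA$. The operator $N+1$ kills $t_0+t_0t_1$, so
$$
0=(N+1)T^2\mcF=T^2(N+3)\mcF.
$$
Hence $(N+3)\mcF$ does not depend on the times, which is exactly \eqref{eq:level}.

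\medskip

The quantum dilaton equation \cite{BLS24} says that $\d_1\mcF=(D-2)\mcF+\frac{\eps^2}{24}$. The operator in \eqref{eq:L0} equals $2(N+3)+3(D-2-\d_1)$, so \eqref{eq:L0} follows.

\subsection{Proving assertion 2}

Write $\mcF|_{\eps=0}=\mcF_0+\hbar\mcF_1+O(\hbar^2)$, put $v:=\d_0^2\mcF_0$, and denote $\d_0$ by a prime. We use the standard genus $0$ formulas
$$
v=\sum_{k\ge0}t_k\frac{v^k}{k!},\qquad \d_kv=\frac{v^k}{k!}v',\qquad \d_j\d_k\mcF_0=\frac{v^{j+k+1}}{j!\,k!\,(j+k+1)}.
$$
Differentiating the first one twice gives $v''=(v')^3\sum_kt_{k+2}\frac{v^k}{k!}$. The symbol of $v$ in $n$ variables is $A^{n-1}$. By \eqref{eq:Blot}, the symbol of $\mcF_1$ is $\frac{1}{24}A^{n-1}(\sum a_i^2-1)$. Therefore
$$
24\mcF_1=\sum_{k\ge0}t_{k+2}\d_kv-v=\frac{v''}{(v')^2}-v.
$$

Suppose that $\mcF$ satisfies a deformation \eqref{eq:deformation} of \eqref{eq:Lm}, with $m\ge1$. The coefficient of $\eps^0\hbar^1$ in it has the form
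\begin{equation}\label{eq:firstorder}
X\mcF_1+\mathsf p_0\mcF_1+\varphi(v)+\Theta=0.
\end{equation}
Here $\mathsf p_0\in\mbC$, $\varphi$ is a power series, and $\Theta$ is a possibly infinite linear combination of $\wtt_j\wtt_k$, $\wtt_j\d_k\mcF_0$, $\d_j\mcF_0\,\d_k\mcF_0$, and $\mcF_0$. The vector field $X$ is the linearization of \eqref{eq:Lm}:
$$
X:=\sum_{k\ge0}\frac{(2k+2m+1)!!}{(2k-1)!!}\wtt_k\d_{k+m}+\sum_{j+k=m-1}(2j+1)!!(2k+1)!!\,(\d_j\mcF_0)\,\d_k.
$$
By the dilaton equation, the operator $\sum_k\wtt_k\d_k$ multiplies $\mcF_0$ by $2$. Hence it multiplies $\Theta$ by $2$, kills $v$ and $\mcF_1$, and commutes with $X$. Applying it to \eqref{eq:firstorder} gives $\Theta=0$.

\medskip

It remains to compute $X\mcF_1$. Applying $\d_0^2$ to \eqref{eq:Lm}, we get $Xv=-\frac{\gamma}{m+1}v^{m+1}$, where
$$
\frac{\gamma}{m+1}=\frac{2(2m+1)!!}{(m+1)!}+\sum_{j+k=m-1}\frac{(2j+1)!!(2k+1)!!}{(j+1)!(k+1)!}>0.
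$$
The commutator $[\d_0,X]$ is a linear combination of the operators $v^{m-k}\d_k$, $0\le k\le m$. So there are constants $\gamma_1,\gamma_2$ with
$$
[\d_0,X]v=\gamma_1v^mv',\qquad [\d_0,X]v'=\gamma_1v^mv''+\gamma_2v^{m-1}(v')^2.
$$
It follows that, for some constant $\gamma_3$,
$$
Xv'=-(\gamma+\gamma_1)v^mv',\qquad Xv''=-(\gamma+2\gamma_1)v^mv''+\gamma_3v^{m-1}(v')^2,
$$
and therefore
$$
X\frac{v''}{(v')^2}=\gamma v^m\frac{v''}{(v')^2}+\gamma_3v^{m-1}.
$$
Equation \eqref{eq:firstorder} now says that $(\gamma v^m+\mathsf p_0)\frac{v''}{(v')^2}$ is a power series in $v$. At $t_{\ge1}=0$ we have $v=t_0$ and $v''=0$, so this power series is zero. But $v''\ne0$, and $\gamma v^m+\mathsf p_0\ne0$ because $m\ge1$. This contradiction completes the proof. \qed

\begin{thebibliography}{BDGR20}

\bibitem[BMP25]{BMP25} Y. Bae, S. Molcho, A. Pixton, \emph{Fourier transforms and Abel--Jacobi theory}, arXiv:2506.06116.

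\bibitem[Blo22]{Blo22} X. Blot, \emph{The quantum Witten--Kontsevich series and one-part double Hurwitz numbers}, Geom. Topol. 26 (2022), 1669--1743.

\bibitem[Blo25]{Blo25} X. Blot, \emph{Equivalence of quantizations of the dispersionless KdV hierarchy}, arXiv:2510.10234.

\bibitem[BB24]{BB24} X. Blot, A. Buryak, \emph{Quantum intersection numbers and the Gromov--Witten invariants of $\CP^1$}, arXiv:2402.16464.

\bibitem[BLS24]{BLS24} X. Blot, D. Lewa\'nski, S. Shadrin, \emph{Cohomological representations of quantum tau functions}, arXiv:2411.03499.

\bibitem[BDGR20]{BDGR20} A. Buryak, B. Dubrovin, J. Gu\'er\'e, P. Rossi, \emph{Integrable systems of double ramification type}, Int. Math. Res. Not. 2020, no. 24, 10381--10446.

\bibitem[BR16]{BR16} A. Buryak, P. Rossi, \emph{Double ramification cycles and quantum integrable systems}, Lett. Math. Phys. 106 (2016), 289--317.

\bibitem[DVV91]{DVV91} R. Dijkgraaf, H. Verlinde, E. Verlinde, \emph{Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nuclear Phys. B 348 (1991), 435--456.

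\bibitem[vIR24]{vIR24} J.-W. van Ittersum, G. Ruzza, \emph{Quantum KdV hierarchy and quasimodular forms}, Commun. Number Theory Phys. 18 (2024).

\bibitem[JPPZ17]{JPPZ17} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017), 221--266.

\bibitem[Kac98]{Kac98} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem[Kon92]{Kon92} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem[Li02]{Li02} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002), 199--293.

\bibitem[LX11]{LX11} K. Liu, H. Xu, \emph{The $n$-point functions for intersection numbers on moduli spaces of curves}, Adv. Theor. Math. Phys. 15 (2011), 1201--1236.

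\bibitem[MP06]{MP06} D. Maulik, R. Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006), 887--918.

\bibitem[OP06]{OP06} A. Okounkov, R. Pandharipande, \emph{The equivariant Gromov--Witten theory of $\mathbf P^1$}, Ann. of Math. 163 (2006), 561--605.

\bibitem[Pix23]{Pix23} A. Pixton, \emph{DR cycle polynomiality and related results}, notes, 2023, available on the author's web page.

\bibitem[Spe24]{Spe24} P. Spelier, \emph{Polynomiality of the double ramification cycle}, arXiv:2401.17421.

\bibitem[Wan24]{Wan24} Z. Wang, \emph{Quantum dispersionless KdV hierarchy revisited}, arXiv:2410.16747.

\bibitem[Wit91]{Wit91} E. Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry 1 (1991), 243--310.

\bibitem[Zhu96]{Zhu96} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

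\end{thebibliography}

\end{document}
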